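\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\T}{^{\mathsf T}}

\title{Bounded Dyck paths, a folded strip, and reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15; Secondary 05A19, 15A15}
\keywords{Dyck paths, Hankel determinants, alternating sequences, combinatorial reciprocity}

\begin{document}

\begin{abstract}
Cigler and Krattenthaler showed that a $k\times k$ Hankel determinant of numbers of Dyck paths of height at most $2k+2m-1$ equals an $m\times m$ Hankel determinant of the same numbers at negative lengths. We give a short proof of this reciprocity law. After folding the strip that contains the paths, we complete both Hankel matrices to block triangular matrices of size $k+m$. These differ only by a shift of indices and by the order of their columns. The proof uses neither non-intersecting paths nor any theorem on minors. It also gives the companion law for paths that cross the strip, and the weighted forms of both laws.
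\end{abstract}

\maketitle

\section{Introduction}

A counting sequence that obeys a linear recurrence can often be continued to negative indices, and sometimes the new terms count something too. Following Stanley \cite{St}, one then speaks of \emph{combinatorial reciprocity}. This article concerns an instance found by Cigler and Krattenthaler \cite{CK}. Let $C^{(h)}_{2n}$ be the number of Dyck paths with $2n$ steps and height at most $h$. For odd $h$ these numbers can be continued to negative $n$, where they count bounded alternating sequences. The central result of \cite{CK}, Theorem~15 there, is the identity
\begin{equation}\label{main}
\det\Bigl(C^{(2k+2m-1)}_{2n+2i+2j+4m-2}\Bigr)_{0\le i,j\le k-1}
=\det\Bigl(C^{(2k+2m-1)}_{-2n-2i-2j}\Bigr)_{0\le i,j\le m-1}.
\end{equation}

We know of three earlier proofs. The one in \cite{CK} identifies the entries on the right by means of generating functions and heaps of pieces. It then applies the Lindstr\"om--Gessel--Viennot theorem to both sides, and matches the two kinds of path families through alternating tableaux. Hopkins and Zaimi \cite{HZ} found a much shorter route. They build a planar network and use the Lindstr\"om--Gessel--Viennot theorem to express numbers of path families as minors of powers of its path matrix. They pass to complementary minors by the relation between compound and adjugate matrices, which is a form of Jacobi's theorem on the minors of an inverse. Finally they translate the result back into families of Dyck paths. Jang, Kim, Kim, Song and Song \cite{JKKSS} take up the idea of inverting the transfer matrix. They prove a reciprocity theorem for bounded moments of orthogonal polynomials, and deduce the weighted form of \eqref{main} from it. Both \cite{HZ} and \cite{JKKSS} contain general theorems that reach well beyond \eqref{main}.

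In the proof below, the determinants are neither interpreted nor converted into minors of a power of a matrix. We leave each Hankel matrix as it is and border it with columns that count paths from the bottom of the strip to the top. The border is triangular because short paths cannot reach the top. When the strip is folded along its middle line, these crossing numbers and the Dyck path numbers become the odd and even terms of one sequence. A shift of that sequence then exchanges the roles of Hankel block and border, and this gives \eqref{main}. We use only elementary properties of determinants and, to identify the numbers at negative lengths, the Cayley--Hamilton theorem.

The devices involved are old. Folding a path graph is standard, and the use of the Cayley--Hamilton theorem for negative indices is taken from Speyer \cite{Sp}, as reported in \cite{HZ}. Our shift rule is a version of Abel's lemma on Casorati determinants \cite[Sec.~2.2]{El}. Related shift arguments have recently been applied to other Hankel determinants by Yu \cite{Yu} and Sun \cite{Su}. Multiplying a bordered matrix by an invertible one is also how Jacobi's theorem is usually proved, with unit vectors as the border, so our argument is akin to that of \cite{HZ}. What we believe to be new is the choice of border, which makes the translations to and from minors unnecessary.

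Section~\ref{s:fold} describes the folding and Section~\ref{s:first} proves \eqref{main}. These two sections contain the whole proof. In Section~\ref{s:second} we see that the same computation has already established the second reciprocity law of \cite{CK}. Section~\ref{s:weights} adds weights to both laws. Section~\ref{s:comments} comments on alternating sequences and on the remaining two laws of \cite{CK}.

\section{Enumeration of bounded up-down paths in the folded strip}\label{s:fold}

In this section we express the path numbers, at all integer lengths, through the powers of a single matrix.

Fix $N\ge1$. Let $C_t(x\to y)$ be the number of paths with $t$ steps $(1,\pm1)$ that lead from height $x$ to height $y$ and stay between the heights $0$ and $2N-1$. Thus $C^{(2N-1)}_t=C_t(0\to0)$. The values for $t<0$ are defined by running backwards a linear recurrence with constant coefficients that holds from $t=0$ on and whose first and last coefficients are non-zero. The choice of recurrence does not matter: two such continuations both satisfy the recurrence given by the product of the two characteristic polynomials, so they coincide.

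Unless stated otherwise, rows and columns are indexed by $0,1,\dots,N-1$. We write $e=(1,0,\dots,0)\T$, and we let
\[
\delta=(-1)^{\binom N2}
\]
be the sign of the permutation that reverses $N$ objects.

To fold the strip, give the \emph{label} $i$ to the even height $2i$ and to its mirror image, the odd height $2N-1-2i$, for $0\le i\le N-1$. The neighbours $2i+1$ and $2i-1$ of the height $2i$ have the labels $N-1-i$ and $N-i$, the second being absent if $i=0$. By symmetry, the neighbours of $2N-1-2i$ have these labels as well. So all steps are described by the one $N\times N$ matrix $F$ with entries
\[
F_{ij}=\begin{cases}1,&\text{if } i+j\in\{N-1,N\},\\ 0,&\text{otherwise.}\end{cases}
\]
It has ones on the antidiagonal and zeros above it. Hence $\det F=\delta$.

\begin{lemma}\label{l:fold}
For all integers $t$, we have
\[
(F^t)_{ij}=\begin{cases}C_t(2i\to2j),&\text{if $t$ is even},\\
C_t(2i\to 2N-1-2j),&\text{if $t$ is odd}.\end{cases}
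\]
\end{lemma}

\begin{proof}
Let $t\ge0$. A path starting at height $2i$ is determined by its sequence of labels, and $(F^t)_{ij}$ counts the possible sequences that end in $j$. The final height has the parity of $t$, which gives the claim for $t\ge0$.

By the Cayley--Hamilton theorem for the invertible matrix $F^2$, the left-hand side satisfies a recurrence of the required kind along all even integers $t$, and likewise along all odd integers $t$. It is therefore the continuation of the right-hand side to $t<0$.
\end{proof}

For the main theorem we need only the corner entry
\[
f(t)=e\T F^te,\qquad t\in\mathbb Z.
\]
It equals $C_t^{(2N-1)}$ for even $t$ and $C_t(0\to2N-1)$ for odd $t$. There is exactly one shortest path from the bottom to the top, and it has $2N-1$ steps. Thus
\begin{equation}\label{zeros}
f(1)=f(3)=\dots=f(2N-3)=0,\qquad f(2N-1)=1.
\end{equation}

\section{The first reciprocity theorem}\label{s:first}

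We now prove \cite[Theorem~15]{CK}. The parameter $n$ may have either sign, and an empty determinant equals $1$.

\begin{theorem}\label{t:first}
Identity \eqref{main} holds for all integers $n$ and all non-negative integers $k$ and $m$.
\end{theorem}

The case $k=m=0$ is trivial, so let $N=k+m\ge1$. For integers $t,t_0,\dots,t_{N-1}$ put
\begin{align*}
H_k(t)&=\det\bigl(f(t+2i+2j)\bigr)_{0\le i,j\le k-1},\\
W(t_0,\dots,t_{N-1})&=\det\bigl(f(2i+t_j)\bigr)_{0\le i,j\le N-1}.
\end{align*}
We show that $H_k(t)$ is a value of $W$, and that $W$ is invariant under shifts up to sign.

\begin{lemma}\label{l:border}
If $k+m=N$, then
\[
H_k(t)=W(t,t+2,\dots,t+2k-2,\ 2m-1,\dots,3,1).
\]
\end{lemma}

\begin{proof}
For $j\ge k$ we have $t_j=2N-1-2j\ge1$. By \eqref{zeros}, column $j$ then has zeros above the diagonal and a $1$ on the diagonal. The determinant therefore equals that of the upper left $k\times k$ block, which is $H_k(t)$.
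\end{proof}

\begin{lemma}\label{l:shift}
Adding an integer $s$ to all arguments multiplies $W$ by $\delta^s$.
\end{lemma}

\begin{proof}
We have $\bigl(f(2i+t_j)\bigr)=UX$, where $U$ has the rows $e\T F^{2i}$ and $X$ has the columns $F^{t_j}e$. The shift replaces $X$ by $F^sX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:first}]
In Lemma~\ref{l:border}, add $1-t$ to all arguments. Then reverse the order of the columns, and apply Lemma~\ref{l:border} with $k$ and $m$ interchanged:
\begin{equation}\label{key}
\begin{aligned}
H_k(t)&=W(t,t+2,\dots,t+2k-2,\ 2m-1,\dots,3,1)\\
&=\delta^{t-1}\,W(1,3,\dots,2k-1,\ 2m-t,\dots,4-t,2-t)\\
&=\delta^{t}\,W(2-t,4-t,\dots,2m-t,\ 2k-1,\dots,3,1)\\
&=\delta^t\,H_m(2-t).
\end{aligned}
\end{equation}
Take $t=2n+4m-2$. Then $\delta^t=1$, and $H_k(t)$ is the left-hand side of \eqref{main}. Replacing $(i,j)$ by $(m-1-i,m-1-j)$ in $H_m(2-t)$ preserves the determinant and turns its entries into $f(-2n-2i-2j)$. This gives the right-hand side.
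\end{proof}

\begin{example}
For $N=3$, the values $f(-2),f(-1),\dots,f(10)$ are
\[
3,\ 1,\ 1,\ 0,\ 1,\ 0,\ 2,\ 1,\ 5,\ 5,\ 14,\ 19,\ 42.
\]
Let $k=2$ and $m=n=1$, so that $t=4$. The computation \eqref{key} reads $W(4,6,1)=-W(1,3,-2)=W(-2,3,1)$, that is,
\[
\begin{vmatrix}\mathbf2&\mathbf5&0\\ \mathbf5&\mathbf{14}&0\\14&42&1\end{vmatrix}
=-\begin{vmatrix}0&0&3\\0&1&1\\1&5&1\end{vmatrix}
=\begin{vmatrix}\mathbf3&0&0\\1&1&0\\1&5&1\end{vmatrix}.
\]
The two Hankel matrices of \eqref{main} are printed in bold.
\end{example}

\section{The second reciprocity theorem}\label{s:second}

So far we have used \eqref{key} for even $t$ only. For odd $t$ it gives \cite[Theorem~18]{CK}. As in that article, write $D^{(2N-1)}_{2n}=C_{2n+2N-1}(0\to2N-1)$.

\begin{theorem}\label{t:second}
For all integers $n$ and all positive integers $k$ and $m$,
\[
\det\Bigl(D^{(2k+2m-1)}_{2n+2j-2i}\Bigr)_{0\le i,j\le k-1}
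=(-1)^{km}\det\Bigl(D^{(2k+2m-1)}_{-2n-2j+2i-2k-2m}\Bigr)_{0\le i,j\le m-1}.
\]
\end{theorem}

\begin{proof}
Let $N=k+m$ and $t=2n+2m+1$. The first determinant has the entries $f(2n+2j-2i+2N-1)$, and reversing its rows shows that it equals $(-1)^{\binom k2}H_k(t)$. The second has the entries $f(-2n-2j+2i-1)$, and reversing its columns shows that it equals $(-1)^{\binom m2}H_m(2-t)$. Now use \eqref{key} and $\binom N2=\binom k2+\binom m2+km$.
\end{proof}

\section{Weighted reciprocity theorems}\label{s:weights}

In this section we run the same argument with weights. These are not symmetric under the fold, so we have to keep track of the side of the strip on which a path starts.

Let $B_1,\dots,B_{2N-1}$ be indeterminates. A step from height $h$ down to $h-1$ has weight $B_h$, an up-step has weight $1$, and weights multiply along a path. Let $G_t(x\to y)$ be the resulting weighted version of $C_t(x\to y)$, continued to $t<0$ as before. Put $G_t=G_t(0\to0)$, and let $G_t^*$ arise from $G_t$ by replacing each $B_h$ by $B_{2N-h}$. We abbreviate
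\[
b=B_1B_3\cdots B_{2N-1},\qquad p_h=B_1B_2\cdots B_h.
\]

\begin{theorem}\label{t:weights}
Let $k,m\ge0$ and $N=k+m\ge1$. For all integers $n$,
\begin{multline}\label{w1}
\det\bigl(G_{2n+2i+2j+4m-2}\bigr)_{0\le i,j\le k-1}\\
=b^{\,n+2m-2}\Biggl(\prod_{h=1}^{2N-1}B_h^{\,k-\lfloor h/2\rfloor}\Biggr)
\det\bigl(G^*_{-2n-2i-2j}\bigr)_{0\le i,j\le m-1}
\end{multline}
and
\begin{multline}\label{w2}
\det\bigl(G_{2n+2j-2i+2N-1}(0\to2N-1)\bigr)_{0\le i,j\le k-1}\\
=(-1)^{km}\,b^{\,n+m}\det\bigl(G_{-2n-2j+2i-1}(0\to2N-1)\bigr)_{0\le i,j\le m-1}.
\end{multline}
\end{theorem}

\begin{remark}
These are Theorems~34 and~37 of \cite{CK}, where the weights are written as $B_{2i-1}=(A_iV_i)^{-1}$ and $B_{2i}=(A_iV_{i+1})^{-1}$. In those variables the star is the exchange $A_i\leftrightarrow V_{N+1-i}$, we have $b=\prod_{i=1}^N(A_iV_i)^{-1}$, and the prefactor in \eqref{w1} is
\[
V_1^kA_N^{-m}\prod_{i=1}^NA_i^{-(n+2N-2i-1)}V_i^{-(n+2N-2i)}.
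\]
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:weights}]
Let $(M_1)_{ij}$ be the weight of the step from $2i$ to $2N-1-2j$, and $(\bar M_1)_{ij}$ that of the step from $2N-1-2i$ to $2j$, with $0$ for a step that does not exist. Both matrices have the shape of $F$. Their antidiagonals record up-steps and down-steps respectively, so $\det M_1=\delta$ and $\det\bar M_1=\delta b$.

For $a\in\mathbb Z$ put $M_{2a}=(M_1\bar M_1)^a$ and $M_{2a+1}=M_{2a}M_1$. Define $\bar M_t$ in the same way, with $M_1$ and $\bar M_1$ interchanged. Then, for all integers $s$ and $t$,
\begin{equation}\label{rules}
\begin{aligned}
M_sM_t&=M_{s+t},&\det M_s&=b^{s/2},&&\text{if $s$ is even},\\
\bar M_sM_t&=\bar M_{s+t},\quad&\det\bar M_s&=\delta\, b^{(s+1)/2},&&\text{if $s$ is odd},
\end{aligned}
\end{equation}
and also $\bar M_s\bar M_t=\bar M_{s+t}$ for even $s$. The proof of Lemma~\ref{l:fold} applies, with $M_2$ and $\bar M_2$ in place of $F^2$. For all integers $t$ it gives
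\[
(M_t)_{ij}=G_t(2i\to y),\qquad(\bar M_t)_{ij}=G_t(2N-1-2i\to 2N-1-y),
\]
where $y=2j$ for even $t$ and $y=2N-1-2j$ for odd $t$.

Put $g(t)=e\T M_te$ and $\bar g(t)=e\T\bar M_te$. Both sequences satisfy \eqref{zeros}, except that $\bar g(2N-1)=p_{2N-1}$. For even $t$ we have $g(t)=G_t$ and $\bar g(t)=G^*_t$. Indeed, a closed path moves between $h-1$ and $h$ equally often in both directions, so mirroring it replaces $B_h$ by $B_{2N-h}$ in its weight. This settles $t\ge0$, and $t<0$ follows because continuations are unique.

Let $U$ and $\bar U$ have the rows $e\T M_{2i}$ and $e\T\bar M_{2i}$. In $2i$ steps the height changes by at most $2i$, so both matrices are lower triangular. Their $i$-th diagonal entries are $1$ and $B_{2N-1}B_{2N-2}\cdots B_{2N-2i}$ respectively. Hence
\[
\det U=1,\qquad\det\bar U=\prod_{h=1}^{2N-1}B_h^{\lfloor h/2\rfloor}.
\]

Let $X_k(t)$ and $\bar X_k(t)$ have the columns $M_{t_j}e$ and $\bar M_{t_j}e$, where $t_0,\dots,t_{N-1}$ are the arguments of $W$ in Lemma~\ref{l:border}. In the rest of this proof, $H_k(t)$ and $\bar H_k(t)$ are formed with $g$ and $\bar g$ in place of $f$. The products $UX_k(t)$ and $\bar U\bar X_k(t)$ have the entries $g(2i+t_j)$ and $\bar g(2i+t_j)$. They are block triangular as in Lemma~\ref{l:border}, so for $0\le k\le N$,
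\begin{equation}\label{wborder}
\det X_k(t)=H_k(t),\qquad
\det\bar X_k(t)=\frac{p_{2N-1}^{\,N-k}}{\det\bar U}\,\bar H_k(t).
\end{equation}

Now we shift by $1-t$, as in \eqref{key}. If $t$ is even, then $\bar M_{1-t}X_k(t)$ is $\bar X_m(2-t)$ with its columns reversed. Taking determinants and using \eqref{rules} and \eqref{wborder}, we get
\[
b^{1-t/2}H_k(t)=\frac{p_{2N-1}^{\,k}}{\det\bar U}\,\bar H_m(2-t).
\]
If $t$ is odd, then $M_{1-t}X_k(t)$ is $X_m(2-t)$ with its columns reversed, whence
\[
b^{(1-t)/2}H_k(t)=\delta\,H_m(2-t).
\]
Choose $t=2n+4m-2$ in the first case and $t=2n+2m+1$ in the second. Reordering rows and columns as in the proofs of Theorems~\ref{t:first} and~\ref{t:second} gives \eqref{w1} and \eqref{w2}.
\end{proof}

\section{Some comments}\label{s:comments}

We close by showing how two further parts of \cite{CK} can be read off from the same matrices. Nothing here is used above, and the methods in (1) and (2) are those of \cite{HZ,JKKSS}.

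\medskip
(1) The meaning of the numbers at negative lengths, \cite[Corollary~12]{CK}, is visible in $F^{-1}$. Up to signs, this is the unit-primitive matrix studied in \cite{CJ,XZ}.

\begin{proposition}
Let $t\ge0$ and $1\le r,s\le N$, and let $\varepsilon\in\{0,1\}$ have the parity of $t$. Then $(-1)^{r+s}C_{-t}(2r-2\to2s-2+\varepsilon)$ is the number of sequences $a_0\le a_1\ge a_2\le\cdots$ of $t+1$ elements of $\{1,\dots,N\}$ with $a_0=r$ and $a_t=s$.
\end{proposition}

\begin{proof}
Let $Z_{ij}=(-1)^{N-1-i-j}$ if $i+j\le N-1$, and $Z_{ij}=0$ otherwise. Then $(FZ)_{ij}=Z_{N-1-i,j}+Z_{N-i,j}$ is $1$ for $i=j$ and $0$ for $i\ne j$, so $Z=F^{-1}$. Therefore $(-1)^{t(N-1)+i+j}(F^{-t})_{ij}$ counts the sequences of labels $i=i_0,i_1,\dots,i_t=j$ with $i_l+i_{l+1}\le N-1$ for all $l$. Putting $a_l=i_l+1$ for even $l$ and $a_l=N-i_l$ for odd $l$ turns these conditions into $a_0\le a_1\ge a_2\le\cdots$. Now apply Lemma~\ref{l:fold} with $i=r-1$, and with $j=s-1$ for even $t$ or $j=N-s$ for odd $t$. In both cases the sign is $(-1)^{r+s}$.
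\end{proof}

\medskip
(2) In the third and fourth reciprocity laws of \cite{CK}, the determinants are minors of a transfer matrix from the outset. Here Jacobi's theorem is the natural tool, and we claim no simplification. Let $r_0<\dots<r_{k-1}$ and $s_0<\dots<s_{k-1}$ be the elements of two subsets $R$ and $S$ of $\{1,\dots,N\}$. Let $\bar r_0<\dots<\bar r_{m-1}$ and $\bar s_0<\dots<\bar s_{m-1}$ be the elements of their complements $\bar R$ and $\bar S$, and put $\sigma=\sum_j(\bar r_j+\bar s_j)$. For an invertible matrix $Y$ indexed by $1,\dots,N$, Jacobi's theorem \cite[Sec.~0.8.4]{HJ} states that
\begin{equation}\label{jacobi}
\det Y_{R,S}=(-1)^\sigma\det Y\cdot\det\bigl((Y^{-1})_{\bar S,\bar R}\bigr).
\end{equation}

\begin{proposition}
Let $t$ be an integer, and let $\varepsilon\in\{0,1\}$ have the parity of $t$. Then
\begin{multline*}
\det\bigl(G_t(2r_i-2\to2s_j-2+\varepsilon)\bigr)_{0\le i,j\le k-1}\\
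=(-1)^\sigma\,b^{\lfloor t/2\rfloor}
\Biggl(\prod_{j=0}^{m-1}\frac{p_{2\bar s_j-2+\varepsilon}}{p_{2\bar r_j-2}}\Biggr)
\det\bigl(G_{-t}(2\bar r_i-2\to2\bar s_j-2+\varepsilon)\bigr)_{0\le i,j\le m-1}.
\end{multline*}
\end{proposition}

\begin{proof}
Let $Y_{rs}=G_t(2r-2\to2s-2+\varepsilon)$. This matrix is $M_t$, with its columns reversed if $t$ is odd, so $\det Y=b^{\lfloor t/2\rfloor}$. By \eqref{rules}, the inverse of $M_t$ is $M_{-t}$ for even $t$ and $\bar M_{-t}$ for odd $t$. Thus $(Y^{-1})_{sr}=G_{-t}(2s-2+\varepsilon\to2r-2)$. Reading paths backwards gives $p_x\,G_u(y\to x)=p_y\,G_u(x\to y)$ for $u\ge0$, and hence for all integers $u$. The claim now follows from \eqref{jacobi}.
\end{proof}

For $t=2n$ and $t=2n-1$ this gives Theorems~41 and~44 of \cite{CK}. With all $B_h=1$ it gives Theorems~21 and~24 there.

\medskip
(3) The original proof of \eqref{main} shows along the way that both sides count alternating tableaux of trapezoidal shape. Our proof bypasses these objects, and for their enumeration and their relation to plane partitions we refer to \cite[Secs.~5 and~11]{CK}.

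\end{document}
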